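\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\la{\langle}
\def\ra{\rangle}
\def\a{\alpha}
\def\e{\epsilon}
\def\d{\partial}
\def\dq{\dot q}
\def\bJ{{\bf J}}
\def\bm{{\bf m}}
\def\bx{{\bf x}}
\def\bxi{\boldsymbol\xi}
\def\fH{{\rm H}}
\def\fA{{\rm A}}
\def\Var{{\rm Var}\,}
\def\no{\noindent}

\begin{document}
\title{Central limit theorem for the overlaps of the Gardner problem with hard constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the overlaps of uniformly chosen solutions of the Gardner problem on the sphere, with no regularization. For every margin $k\ge0$ and every $\a<\a_c(k)$, their fluctuations are within $O(N^{-1/2+\e})$ in total variation of a Gaussian family with explicit covariance. The patterns may have any subgaussian law with zero third moment, in particular the law $\pm1$.
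\end{abstract}

\section{Introduction and Main Results}

Gardner \cite{G} asked how large the set of couplings is that store $p$ random patterns $\bxi^{(1)},\dots,\bxi^{(p)}\in{\bf R}^N$ with a margin $k\ge0$. Let $\sigma_N$ be the uniform probability measure on the sphere $|\bJ|^2=N$. This set and its volume are
\[
\Sigma_p=\{\bJ:\ |\bJ|^2=N,\ S_\mu\ge k\ \text{ for all }\mu\le p\},\qquad \Theta_{N,p}=\sigma_N(\Sigma_p),
\]
where $S_\mu=N^{-1/2}(\bxi^{(\mu)},\bJ)$. Let $u$ be a standard Gaussian variable, $\fH(x)={\rm Prob}\{u\ge x\}$, and $\a_c(k)=1/E(k+u)_+^2$. Her replica computation gives, for $p/N\to\a<\a_c(k)$,
\[
\frac1N\log\Theta_{N,p}\to\min_{0\le q<1}\Big[\a E\log \fH\Big(\frac{k+\sqrt q\,u}{\sqrt{1-q}}\Big)+\frac{q}{2(1-q)}+\frac12\log(1-q)\Big].
\]
It also identifies the minimizer with the overlap of two typical solutions.

The formula was proved by Shcherbina and Tirozzi \cite{ST1}; see also \cite[Chapters 3 and 8]{T}. Their proof goes through a modified model, in which the constraints are smoothed, the sphere is replaced by a Gaussian weight, and a random field is added. In \cite{ST2} they proved, by the method of moments, that the overlaps of the modified model have Gaussian fluctuations. That theorem is for Gaussian patterns, $k>0$, $\a<2$ and a fixed small smoothing parameter. It uses bounds on the derivatives of the smoothed constraint, which are lost when the smoothing is removed, so it does not apply to $\Sigma_p$. The variance of the fluctuations due to the disorder is not computed there.

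Here we treat $\Sigma_p$ itself. The entries $\xi_i^{(\mu)}$ are independent copies of a variable $\xi$ such that
\begin{equation}\label{xi}
E\xi=E\xi^3=0,\qquad E\xi^2=1,\qquad Ee^{s\xi}\le e^{Cs^2}\quad(s\in{\bf R}).
\end{equation}
We denote by $\la\dots\ra$, or $\la\dots\ra_p$, the average over independent replicas $\bJ^{(1)},\bJ^{(2)},\dots$ uniform on $\Sigma_p$. It is set to zero if $\Theta_{N,p}=0$. Put $\bm=\la\bJ\ra$, $\dot\bJ=\bJ-\bm$, $Q=|\bm|^2/N$ and, as in \cite{ST2,T},
\[
R_{l,l'}=\frac{(\bJ^{(l)},\bJ^{(l')})}{N},\qquad
T_{l,l'}=\frac{(\dot\bJ^{(l)},\dot\bJ^{(l')})}{\sqrt N},\qquad
T_l=\frac{(\dot\bJ^{(l)},\bm)}{\sqrt N}.
\]

To describe the limit, let $\fA=-\fH'/\fH$ and, for $0\le Q<1$,
\[
X_Q=\frac{k+\sqrt Q\,u}{\sqrt{1-Q}},\qquad \psi(Q)=(1-Q)E\fA^2(X_Q),\qquad r(Q)=Q-\a\psi(Q).
\]
The replica symmetric equation is $r(q)=0$. For a solution $q$, with $\fA$ and $\fA'$ evaluated at $X_q$, define
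\[
\rho=\frac q{1-q},\qquad \Lambda_0=1-\a E\fA'^2,\qquad w=\a E\{\fA^2(1-\fA')\},\qquad\Lambda=\Lambda_0+2w,
\]
\begin{equation}\label{ABC}
A_*=\frac{(1-q)^2}{\Lambda_0},\qquad B_*=\frac{wA_*}{\Lambda},\qquad
C_*=\frac{(1-q)^2}{\Lambda^2}\Big(\a\Var(\fA^2)+\frac{4w^2}{\Lambda_0}-2\rho^2\Big).
\end{equation}

\begin{proposition}\label{p:rs}
For $0\le\a<\a_c(k)$ the function $r$ has exactly one zero $q=q(\a)$ in $[0,1)$. This zero is continuous and increasing in $\a$, and $r'(q)=\Lambda\ge\Lambda_0>0$. If $\a>0$, then $A_*,B_*,C_*>0$.
\end{proposition}

The uniqueness is known \cite{ST1,T}, and $\Lambda_0>0$ is the stability condition of de Almeida and Thouless \cite{AT} for this model. Section 3 contains a short proof. From now on
\[
\a=p/N,\qquad q=q(p/N),\qquad \dq=\sqrt N(Q-q),\qquad x_{l,l'}=\sqrt N(R_{l,l'}-q).
\]
Our main result is the following.

\begin{theorem}\label{thm}
Assume \eqref{xi}. Fix $k\ge0$, $\a_0<\a_c(k)$, $n\ge2$ and $\e>0$. Let $u_0,u_l,u_{l,l'}$ be independent standard Gaussian variables, and let
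\[
v_{l,l'}=\sqrt{A_*}\,u_{l,l'}+\sqrt{B_*}\,(u_l+u_{l'})+\sqrt{C_*}\,u_0 .
\]
Then the following holds uniformly in $0\le p\le\a_0N$.

{\rm(i)} The law of $\{x_{l,l'}\}_{l<l'\le n}$ under $E\la\dots\ra$ and the law of $\{v_{l,l'}\}_{l<l'\le n}$ are at total variation distance $O(N^{-1/2+\e})$.

{\rm(ii)} For every polynomial $P$,
\[
E\big\la P(\{T_{l,l'}\},\{T_l\},\dq)\big\ra=EP\big(\{\sqrt{A_*}u_{l,l'}\},\{\sqrt{B_*}u_l\},\sqrt{C_*}u_0\big)+O(N^{-1/2+\e}).
\]
\end{theorem}

\begin{remark}\rm
The covariance of $v_{l,l'}$ and $v_{j,j'}$ is $A_*+2B_*+C_*$, $B_*+C_*$ or $C_*$, according as the two pairs share two, one or no indices. It does not depend on the law of the patterns. If $P$ involves only the $T$'s, then (ii), applied to two disjoint groups of replicas, shows that $\la P\ra$ has variance $O(N^{-1/2+\e})$. So the thermal fluctuations are Gaussian for a typical fixed set of patterns.
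\end{remark}

\begin{remark}\rm
Part (ii) and Proposition \ref{p:reg}(a) below give $A_*\le2(1-q)$. Hence $A_*,B_*\to0$ as $\a\uparrow\a_c$. The fluctuations due to the disorder have a different behaviour: dominated convergence in \eqref{ABC} gives
\[
C_*\to\frac{\a_c\Var\big((k+u)_+^2\big)-2}{(1+\a_c\fH(-k))^2},
\]
which equals $1/8$ for $k=0$. The theorem does not cover $k<0$, $E\xi^3\neq0$, or $p/N\to\a_c$.
\end{remark}

Central limit theorems for overlaps are known for the Sherrington--Kirkpatrick model and its relatives \cite{GT,T,CCM1,SW}. Talagrand proved one for the Gardner--Derrida model at small $\a$ (see the account in \cite{ST2}). The other related results that we know concern the free energy. Its fluctuations were found in \cite{ST3} for the modified model and in \cite{DGHL} for perceptrons with an even activation. Its limit was found in \cite{OAI} for bounded continuous potentials and in \cite{CCM2} for smooth concave ones. We know of no earlier central limit theorem for the overlaps on $\Sigma_p$, even with Gaussian patterns.

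As in \cite{ST1,ST2}, convexity is what allows us to reach every $\a<\a_c$. The set $\Sigma_p$ is a section of a convex cone, so the Brascamp--Lieb inequality \cite{BL} applies. The main change from \cite{ST2} is that we integrate by parts on the sphere instead of interpolating in one coordinate of $\bJ$. This avoids the quadratic expressions in the derivatives of the constraints, which are singular for hard constraints. What remains is the effect of one added pattern, in the spirit of \cite{T,NS}, and we compute it by an Edgeworth expansion (cf.\ \cite{BR}). No Cram\'er condition on $\xi$ is needed, because the replicas supply the smoothness. The outcome is an approximate Stein equation. Stein's method was brought to spin glasses by Chatterjee \cite{Ch}.

Below $0<\e<1/100$. Constants may depend on all fixed parameters, but not on $N$ or $p$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-K})$ for every $K$. Such complements are discarded without comment in expectations of quantities whose moments are polynomially bounded. The theorem rests on the following a priori estimate.

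\begin{proposition}\label{p:apriori}
There is $M$ such that, for every $\e$ and uniformly in $p\le\a_0N$, w.o.p.\ $\Theta_{N,p}\ge e^{-MN}$ and $|\dq|\le N^\e$.
\end{proposition}

\section{Proof of Main Results}

We begin with the effect of one new pattern. Call a measure $G$ \emph{$M$-regular} if it is the uniform probability measure on a set $\Sigma_p$, for some fixed patterns, with $\sigma_N(\Sigma_p)\ge e^{-MN}$. In statements about such a measure, $\la\dots\ra$ is the average with respect to $G$, and the estimates are uniform in $G$. We write $\bxi$ for the new pattern, $S=(\bxi,\bJ)/\sqrt N$, and $t=\sqrt{1-Q}$. The next two propositions are proved in Section 3.

\begin{proposition}\label{p:reg}
Let $G$ be $M$-regular and $\chi(s)=Ee^{is\xi}$. There is $c=c(M)>0$ such that for all ${\bf v}\in{\bf R}^N$, $s\in{\bf R}$ and large $N$:

{\rm(a)} $\la\exp({\bf v},\dot\bJ)\ra\le\exp|{\bf v}|^2$;

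{\rm(b)} $1-Q\ge c$;

{\rm(c)} $\big\la\prod_i|\chi(v_i+sJ_i/\sqrt N)|\big\ra\le e^{-c\min(s^2,N)}+e^{-N}$.
\end{proposition}

Call the replicas \emph{typical} if all the $|T_{l,l'}|$, $|T_l|$ and $|\dot J^{(l)}_i|$ are at most $N^\e$. By (a), the atypical replicas have measure at most $\exp(-N^\e)$. With $\dot R_{l,l'}=T_{l,l'}+T_l+T_{l'}$ we have
\begin{equation}\label{dec}
R_{l,l'}=Q+N^{-1/2}\dot R_{l,l'}\quad(l\ne l'),\qquad N^{-1}|\dot\bJ^{(l)}|^2=t^2-2N^{-1/2}T_l .
\end{equation}

\begin{proposition}\label{p:exp}
Let $G$ be $M$-regular. Let either $\bm_*=0$, or $\bm_*=\bm$ and $\max_i|m_i|\le N^\e$. Put $y=(\bxi,\bm_*)/\sqrt N$, $W_l=(\bxi,\dot\bJ^{(l)})/\sqrt N$ and $Q_*=|\bm_*|^2/N$. Define coefficients $c_\beta$, $\beta=(\beta_0,\dots,\beta_j)$, depending on $j$ replicas, by
\begin{equation}\label{gen}
\exp\Big\{-\frac{Q_*}2\tau_0^2-\frac{t^2}2\sum_{l=1}^j\tau_l^2\Big\}\,E_{\bxi}\exp\Big\{\tau_0y+\sum_{l=1}^j\tau_lW_l\Big\}=\sum_\beta c_\beta\tau^\beta .
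\end{equation}
Then $c_0=1$, and $c_\beta=0$ for $|\beta|=1,3$. For typical replicas $|c_\beta|\le C_\beta N^{(\e-1/4)|\beta|}$. If $\bm_*=\bm$, then
\begin{equation}\label{c2}
\sum_{|\beta|=2}c_\beta\tau^\beta=N^{-1/2}\Big(\sum_{l<l'}T_{l,l'}\tau_l\tau_{l'}+\sum_lT_l(\tau_0\tau_l-\tau_l^2)\Big).
\end{equation}

Let $\Psi$ be supported in $[-\log N,\log N]$, with $|\Psi^{(i)}|\le C_iN^{K_0}(\log N)^i$ for all $i\ge0$. Let $v_1,\dots,v_j$ be functions whose supremum and total variation are at most $N^{K_0}$. Put $\bar v_l(y)=Ev_l(y+tu)$ and $F(y,z)=\Psi(y)\prod_l\bar v_l(y+z_l)$. Then for every $K$ there is $d$ such that
\begin{equation}\label{exp}
\Big\la\Big|E_{\bxi}\Psi(y)\prod_lv_l(y+W_l)-\sum_{|\beta|\le d}c_\beta\,E\,(\d^\beta F)(\sqrt{Q_*}\,u,0)\Big|\Big\ra=O(N^{-K}).
\end{equation}
\end{proposition}

\begin{lemma}\label{l:tail}
Let $G$ be $M$-regular, $y=(\bxi,\bm)/\sqrt N$, and fix $b\in{\bf R}$. Then w.o.p.
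\begin{equation}\label{tail}
\Big|\frac{G(S\ge b)}{\fH((b-y)/t)}-1\Big|\le\frac12,\qquad -\log G(S\ge b)\le C_b\frac{1+y^2}{1-Q},
\end{equation}
where $C_b$ depends only on $b$.
\end{lemma}

\no{\it Proof.} Let $L=L_0\sqrt{\log N}$, $|s|\le L$, and $W=(\bxi,\dot\bJ)/\sqrt N$. Apply Proposition \ref{p:exp} with $\bm_*=0$, $\Psi(0)=1$, $j$ even, and all the $v_l$ equal to $v=1_{[s,\infty)}/\fH(s/t)-1$. We have $\bar v(0)=0$ and $|\bar v^{(i)}(0)|\le C_iL^i$. So only terms with $\beta_1,\dots,\beta_j\ge1$ survive, and
\[
E_{\bxi}\Big(\frac{G(W\ge s)}{\fH(s/t)}-1\Big)^j\le C(N^{\e-1/4}L)^j+CN^{-K}.
\]
Take $j$ and $K$ large and use Markov's inequality on a grid of mesh $1/N$. By monotonicity in $s$, w.o.p.\ the ratio lies in $[1/2,3/2]$ for all $|s|\le L$ at once. Now take $s=b-y$. Since $y$ is subgaussian, ${\rm Prob}\{|b-y|>L\}$ is smaller than any given power of $1/N$ if $L_0$ is large. This proves the first bound. The second follows from $\fH(x)\ge ce^{-x^2}$. Lemma \ref{l:tail} is proved.

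\medskip

Fix $\a_0'\in(\a_0,\a_c)$. We call $\a_1\ge0$ \emph{$M$-good} if $\Theta_{N,\lfloor\a_1N\rfloor}\ge e^{-MN}$ w.o.p. In Lemmas \ref{l:deloc}, \ref{l:ward} and \ref{l:q} we assume:
\begin{equation}\label{hyp}
\a_1\text{ is $M$-good for some $M$},\qquad \a_2<\a_1,\qquad \a_2\le\a_0',\qquad p\le\a_2N .
\end{equation}
This assumption is removed in the proof of Proposition \ref{p:apriori}.

\begin{lemma}\label{l:deloc}
Under \eqref{hyp}, w.o.p.\ $\max_i|m_i|\le N^\e$.
\end{lemma}
The proof is in Section 3.

\medskip

We now compute the effect of the new pattern to first order. Let
\[
D_0(y)=\fH\Big(\frac{k-y}t\Big),\qquad f=\frac{D_0'}{D_0}=\frac1t\fA\Big(\frac{k-y}t\Big),
\]
and let $E_y$ be the average over a centered Gaussian $y$ of variance $Q$. Let $\eta=N^{-K_1}$, with $K_1\ge2$ fixed, and $\delta_\eta=\eta^{-1}1_{[k,k+\eta]}$. We consider three observables $o(s)$ and attach a function $\bar o(y)$ to each:
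\[
o=1,\ \ \bar o=1;\qquad\quad o=s,\ \ \bar o=y+t^2f;\qquad\quad o=\delta_\eta,\ \ \bar o=f .
\]
For $n$ replicas we put
\[
Y=\sum_{l<l'}T_{l,l'}-\sum_lT_l,\qquad Y_a=\sum_{l\ne a}T_{a,l}+\sum_lT_l-2T_a .
\]

\begin{lemma}\label{l:cav}
Let $G$ be $M$-regular with $\max_i|m_i|\le N^\e$. Let $\la\dots\ra^+$ be the average for $G$ conditioned on $S\ge k$. Let $\varphi$ be a function of $n$ replicas, independent of $\bxi$, with $|\varphi|\le N^{K_0}$. Put $\Pi=\prod_{l\le n}\bar o_l(y)$, and let $\d_l$ differentiate the $l$-th factor. Then for every $K$
\begin{multline*}
E_{\bxi}\Big\la\varphi\prod_lo_l(S^{(l)})\Big\ra^+=\la\varphi\ra E_y\Pi
+\frac1{\sqrt N}\Big\la\varphi\,E_y\Big\{\sum_{l<l'}\dot R_{l,l'}\d_l\d_{l'}\Pi+\sum_lY_lf\d_l\Pi+Yf^2\Pi\Big\}\Big\ra\\
+O\big(N^{-1+4\e}\la|\varphi|\ra+N^{-K}\big).
\end{multline*}
\end{lemma}

\no{\it Proof.} Let $y=(\bxi,\bm)/\sqrt N$, $D=G(S\ge k)$ and $v_l=o_l1_{[k,\infty)}\ge0$. We may truncate $o(s)=s$ at $s=N$, at an exponentially small cost. The left side is $E_{\bxi}\{Z_\varphi D^{-n}\}$, where $Z_\varphi=\la\varphi\prod_lv_l(S^{(l)})\ra$.

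Insert a smooth cutoff $\zeta(y)$, equal to $1$ for $|y|\le L=L_0\sqrt{\log N}$ and to $0$ for $|y|\ge2L$. For large $L_0$ this costs $O(N^{-K})$. On the support of $\zeta$, $1/D_0$ is polynomially bounded. By Lemma \ref{l:tail}, $\Delta=D/D_0(y)-1$ satisfies $|\Delta|\le1/2$ w.o.p. Expanding $(1+\Delta)^{-n}$, we see that the left side equals
\begin{equation}\label{three}
E_{\bxi}\frac{\zeta Z_\varphi}{D_0^n}-nE_{\bxi}\frac{\zeta Z_\varphi\Delta}{D_0^n}+O\Big(E_{\bxi}\frac{\zeta Z_{|\varphi|}\Delta^2}{D_0^n}+N^{-K}\Big).
\end{equation}
Write each factor $\Delta$ as the average of $1_{[k,\infty)}(S)/D_0(y)-1$ over a new replica. By linearity, Proposition \ref{p:exp} with $\bm_*=\bm$ applies to the three expectations, with $j=n,n+1,n+2$ and
\[
F(y,z)=\zeta(y)\prod_{l\le n}\frac{\bar v_l(y+z_l)}{D_0(y)}\prod_{n<l\le j}\Big(\frac{D_0(y+z_l)}{D_0(y)}-1\Big).
\]
Each derivative of $F$ at $z=0$ is bounded by a fixed power of $2+|y|$. Hence the terms with $|\beta|\ge4$ contribute $O(N^{-1+4\e}\la|\varphi|\ra+N^{-K})$.

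For $j>n$ only terms with $\beta_{n+1}\ge1$ are present. If such a term has $|\beta|=2$, then by \eqref{c2} the average of $c_\beta$ over $\bJ^{(n+1)}$ is zero. So the second and third expectations in \eqref{three} belong to the error term.

For $j=n$ we may remove $\zeta$ and replace $\bar v_l$ by $D_0\bar o_l$. The latter is exact for $o=1$ and $o=s$, and costs $O(\eta\la|\varphi|\ra)$ for $o=\delta_\eta$. At $z=0$ we then have $F=\Pi$ and
\[
\d_{z_l}\d_{z_{l'}}F=(\d_l+f)(\d_{l'}+f)\Pi,\qquad
(\d_y\d_{z_l}-\d_{z_l}^2)F=\Big(\sum_{l'\ne l}\d_l\d_{l'}+f\sum_{l'}\d_{l'}-2f\d_l-f^2\Big)\Pi .
\]
Substituting in \eqref{c2} and collecting terms proves Lemma \ref{l:cav}.

\medskip

Under \eqref{hyp} let $\nu(\cdot)=E\{1_{\cal G}\la\cdot\ra_p\}$. Here ${\cal G}$ is the event that $\Theta_{N,p}\ge e^{-MN}$ and $\max_i|m_i|\le N^\e$; it holds w.o.p. Put $g(y)=y+t^2f(y)-kQ$, and define smooth functions of $Q\in[0,1)$:
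\begin{equation}\label{kappa}
\begin{aligned}
\kappa_0&=1+\a kE_yf-\a E_y\{f'g'\},&\kappa_1&=\a E_y\{ff'g\},\\
\kappa_2&=\a E_y\{f^2g'\},&\kappa_3&=\a E_y\{f^3g\}-QE_yf^2 .
\end{aligned}
\end{equation}

\begin{proposition}\label{p:alg}
For all $Q$ we have $E_y\{fg\}=\psi(Q)$. At $Q=q$,
\[
\kappa_0=\frac{\Lambda_0}{1-q},\quad\kappa_2=\frac w{1-q},\quad\kappa_1+\kappa_2=2w-\rho\Lambda_0,\quad\kappa_3=\a\Var(\fA^2)-2\rho(\rho-w).
\]
\end{proposition}
This is proved in Section 3. In the next lemma $\d_{a,b}=\d_{b,a}$ is the derivative in $x_{a,b}$.

\begin{lemma}\label{l:ward}
Assume \eqref{hyp}. Let $\varphi$ be a smooth function of $\{x_{l,l'}\}_{l<l'\le n}$, with $|\varphi|+|\nabla\varphi|\le N^{K_0}$ on the range of these variables. For distinct $a,b\le n$ and every $K$,
\begin{multline}\label{ward}
\nu\Big(\varphi\big[\sqrt N\,r(Q)+\kappa_0\dot R_{a,b}-\kappa_1Y_a-\kappa_2Y_b-\kappa_3Y\big]\Big)\\
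=\nu\Big((1-Q)\d_{a,b}\varphi+Q(1-Q)\sum_{l\ne a}\d_{a,l}\varphi\Big)+O({\cal E}),
\end{multline}
where ${\cal E}=N^{-1/2+4\e}\nu(|\varphi|+|\nabla\varphi|)+N^{-K}$.
\end{lemma}

\no{\it Proof.} Let $U_p(\bJ)=\prod_{\mu\le p}\min\{1,(S_\mu-k)_+/\eta\}$. This is a Lipschitz function that vanishes outside $\Sigma_p$. On $\Sigma_p$ we have $1-U_p\le\eta\sum_\mu\delta_\eta(S_\mu)$. By symmetry between the patterns and Lemma \ref{l:cav} with $\varphi=1$,
\begin{equation}\label{U}
E\la\delta_\eta(S_\mu)\ra_p\le C,\qquad E\la1-U_p\ra_p\le CN\eta .
\end{equation}
The same bounds hold for $p+1$. We take $K_1$ so large that all errors proportional to $\eta$ are $O(N^{-K})$.

On the sphere of the variable $\bJ^{(a)}$, consider the tangent field $V=\bJ^{(b)}-R_{a,b}\bJ^{(a)}$. With $R_{b,b}=1$,
\[
{\rm div}\,V=-(N-1)R_{a,b},\qquad \nabla_VS_\mu^{(a)}=S_\mu^{(b)}-R_{a,b}S_\mu^{(a)},
\]
\[
\nabla_V\varphi=\sqrt N\sum_{l\ne a}(R_{b,l}-R_{a,b}R_{a,l})\d_{a,l}\varphi .
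\]
The divergence of $\varphi\,U_{p+1}(\bJ^{(a)})V$ has integral zero over the sphere. Average this identity over the other replicas and over the patterns. The $p+1$ terms in which the derivative falls on $U_{p+1}$ are equal by symmetry. Write $S=S_{p+1}$. By \eqref{U} we may replace $S^{(a)}\delta_\eta(S^{(a)})$ by $k\delta_\eta(S^{(a)})$, and $U_{p+1}$ by $1$ where it is not differentiated. We get
\begin{multline}\label{ibp}
\sqrt NE\la\varphi R_{a,b}\ra_{p+1}-\frac{p+1}{\sqrt N}E\big\la\varphi\,U_p(\bJ^{(a)})\,\delta_\eta(S^{(a)})(S^{(b)}-kR_{a,b})\big\ra_{p+1}\\
=N^{-1/2}E\la\nabla_V\varphi+R_{a,b}\varphi\ra_{p+1}+O(N^{-K}).
\end{multline}
Apply Lemma \ref{l:cav} to each term, with $\bxi=\bxi^{(p+1)}$. This is allowed because $\varphi$, $R_{a,b}$ and $U_p$ do not depend on $\bxi$. Afterwards remove $U_p$ by \eqref{U} and use \eqref{dec}. Up to $O({\cal E})$, the first term of \eqref{ibp} is
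\[
\nu\big(\varphi[\sqrt NQ+\dot R_{a,b}+QY E_yf^2]\big),
\]
and the term subtracted from it is
\[
\a\,\nu\Big(\varphi\,E_y\big[\sqrt Nfg+(f'g'-kf)\dot R_{a,b}+ff'g\,Y_a+f^2g'\,Y_b+f^3g\,Y\big]\Big).
\]
On the right side of \eqref{ibp}, $R_{b,l}-R_{a,b}R_{a,l}$ may be replaced by $1-Q^2$ for $l=b$ and by $Q-Q^2$ otherwise. Since $E_y\{fg\}=\psi(Q)$, this gives \eqref{ward}. Lemma \ref{l:ward} is proved.

\begin{lemma}\label{l:q}
Under \eqref{hyp}, w.o.p.\ $|\dq|\le N^\e$.
\end{lemma}

\no{\it Proof.} On ${\cal G}$ we have $Q\le1-c$. By Proposition \ref{p:rs} and compactness, $r(Q)/(Q-q)$ lies between two positive constants, and the $\kappa_i$ are bounded. Take $\varphi=x_{1,2}^{2j-1}$ in \eqref{ward}. For typical replicas $x_{1,2}=\dq+O(N^\e)$, so
\[
\nu(\dq^{2j})\le CN^\e\,\nu\big((|\dq|+N^\e)^{2j-1}\big).
\]
H\"older's inequality gives $\nu(\dq^{2j})\le CN^{2j\e}$. Since $j$ and $\e$ are arbitrary, Markov's inequality proves Lemma \ref{l:q}.

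\medskip

\no{\it Proof of Proposition \ref{p:apriori}}

\no By Lemma \ref{l:q} it suffices to show that $\a_0'$ is good. Write $\bm_p$ and $Q_p$ for the system with $p$ patterns, and $y_p=(\bxi^{(p+1)},\bm_p)/\sqrt N$. Lemma \ref{l:tail} shows that for each $M$, w.o.p.\ and for all $p=O(N)$,
\begin{equation}\label{step}
\Theta_{N,p}\ge e^{-MN}\quad\Longrightarrow\quad\log\frac{\Theta_{N,p}}{\Theta_{N,p+1}}\le C_k\frac{1+y_p^2}{1-Q_p}.
\end{equation}
Since $|\bm_p|^2\le N$, the conditional expectation of $e^{cy_p^2}$ given the first $p$ patterns is at most $2$, for some $c>0$. So for each $\delta>0$ the sum of $1+y_p^2$ over $\delta N$ consecutive values of $p$ is w.o.p.\ at most $C'\delta N$. Here $C'$ depends only on the law of $\xi$. This has two consequences.

(A) {\it If $\a_1$ is $M$-good, then $\a_1+\delta(M)$ is $(M+1)$-good for some $\delta(M)>0$.} Indeed, as long as $\Theta_{N,p}\ge e^{-(M+1)N}$, we have $1-Q_p\ge c(M+1)$. Sum \eqref{step}, with $\delta$ so small that $C_kC'\delta<c(M+1)$.

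(B) {\it If $\a_1$ is $M$-good for some $M$, $\a_2<\a_1$ and $\a_2\le\a_0'$, then $\a_2$ is $M_0$-good, where $M_0=2C_kC'\a_0'/(1-q(\a_0'))$.} Indeed, Lemma \ref{l:q} gives w.o.p.\ $1-Q_p\ge(1-q(\a_0'))/2$ for all $p\le\a_2N$. Sum \eqref{step} from $p=0$.

The constant $M_0$ does not depend on $M$, and $0$ is $M_0$-good. By (A) and (B), if $\a_1$ is $M_0$-good, so is $\min\{\a_1+\delta(M_0)/2,\a_0'\}$. We reach $\a_0'$ in finitely many steps. Proposition \ref{p:apriori} is proved.

\medskip

\no{\it Proof of Theorem \ref{thm}}

\no Now \eqref{hyp} holds with $\a_1=\a_0'$ and $\a_2=\a_0$. We first derive a Stein equation, then deduce (ii) and (i). Let $\Gamma$ be the covariance matrix of $\{v_{l,l'}\}_{l<l'\le n}$.

\begin{lemma}\label{l:stein}
For $\varphi$ and ${\cal E}$ as in Lemma \ref{l:ward}, and $a<b\le n$,
\begin{equation}\label{stein}
\nu(x_{a,b}\varphi)=\sum_{l<l'}\Gamma_{(a,b),(l,l')}\,\nu(\d_{l,l'}\varphi)+O({\cal E}).
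\end{equation}
\end{lemma}

\no{\it Proof.} By Proposition \ref{p:apriori}, we may replace $\sqrt Nr(Q)$ in \eqref{ward} by $\Lambda\dq$, and evaluate the other coefficients at $Q=q$. We use \eqref{ward} with $n+2$ replicas, where $\varphi$ depends on the first $n$ only. Put
\[
z_{l,l'}=\nu(\varphi T_{l,l'}),\qquad z_l=\nu(\varphi T_l),\qquad z_0=\nu(\varphi\dq),
\]
\[
d_{l,l'}=\nu(\d_{l,l'}\varphi),\qquad d_a=\sum_{l\ne a}d_{a,l},\qquad d=\sum_{l<l'}d_{l,l'} .
\]
The quantities $z_{l,l'},z_l,d_{l,l'},d_l$ vanish if an index exceeds $n$. Denote by $[a,b]$ equation \eqref{ward} for the ordered pair $(a,b)$. The combinations
\[
[a,b]-[a,n+2]-[n+1,b]+[n+1,n+2],\qquad[n+1,a]-[n+1,n+2],\qquad[n+1,n+2]
\]
give, up to $O({\cal E})$, the triangular system
\begin{align*}
\kappa_0z_{a,b}&=(1-q)d_{a,b},\\
(\kappa_0+2\kappa_2)z_a&=\kappa_2\sum_{l\ne a}z_{a,l},\\
\Lambda z_0&=(\kappa_1+\kappa_2)\sum_{l\ge1}z_l+\kappa_3\Big(\sum_{l<l'}z_{l,l'}-\sum_{l\ge1}z_l\Big).
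\end{align*}
By Proposition \ref{p:alg}, the first two lines give $z_{a,b}=A_*d_{a,b}$ and $z_a=B_*d_a$. Since $A_*-2B_*=(1-q)^2/\Lambda$, the third gives
\[
z_0=\frac1\Lambda\Big[2B_*(2w-\rho\Lambda_0)+\frac{(1-q)^2}\Lambda\big(\a\Var(\fA^2)-2\rho(\rho-w)\big)\Big]d=C_*d .
\]
The errors remain $O({\cal E})$, because $\Lambda_0$ is bounded below on $[0,\a_0]$. Finally, $x_{a,b}=T_{a,b}+T_a+T_b+\dq$. Lemma \ref{l:stein} is proved.

\medskip

{\it Proof of (ii).} For a polynomial $\varphi$ we have $\nu(|\varphi|+|\nabla\varphi|)\le N^{C\e}$, and $\e$ is arbitrary. The Gaussian family $\{v_{l,l'}\}$ satisfies \eqref{stein} with no error. By induction on the degree, each joint moment of the $x_{l,l'}$ equals that of the $v_{l,l'}$ up to $O(N^{-1/2+\e})$.

The variables $T_{l,l'}$, $T_l$ and $\dq$ are the averages, over two new replicas $a$ and $b$, of
\[
x_{l,l'}-x_{l,a}-x_{l',b}+x_{a,b},\qquad x_{l,a}-x_{a,b},\qquad x_{a,b}.
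\]
With a new pair for each factor, any joint moment of these variables becomes a fixed linear combination of moments of the $x$'s. The same identities hold for the Gaussian family. This proves (ii).

\medskip

{\it Proof of (i).} We use the generator form of Stein's method \cite{Go}. Write $x=\{x_{l,l'}\}$ and $v=\{v_{l,l'}\}$. For a measurable $\phi$ with $|\phi|\le1$, put
\[
P_s\phi(x)=E\phi\big(e^{-s}x+\sqrt{1-e^{-2s}}\,v\big),\qquad h=-\int_{s_0}^\infty\big(P_s\phi-E\phi(v)\big)\,ds,
\]
with $s_0=N^{-12}$. Then ${\rm tr}(\Gamma\nabla^2h)-(x,\nabla h)=P_{s_0}\phi-E\phi(v)$. Since $\Gamma\ge A_*I$,
\[
|\nabla^iP_s\phi|\le Ce^{-is}(1-e^{-2s})^{-i/2}\qquad(i=1,2).
\]
Thus $|\nabla h|\le C$ and $|\nabla^2h|\le C\log N$. Lemma \ref{l:stein}, applied to the components of $\nabla h$, gives
\begin{equation}\label{sm}
|\nu(P_{s_0}\phi(x))-E\phi(v)|\le CN^{-1/2+4\e}\log N .
\end{equation}

It remains to remove $P_{s_0}$. Let $R$ be the matrix of overlaps. Let $\zeta(R)$ be a smooth cutoff supported where all $|R_{l,l'}-q|\le(1-q)/2n$, and equal to $1$ where they are at most half of this. On its support $R\ge(1-q)I/2$. Take $\eta=N^{-3}$. By \eqref{U}, inserting the weight $\zeta(R)\prod_lU_p(\bJ^{(l)})$ in $\nu$ changes the law of $R$ by $O(1/N)$ in total variation.

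Under $\sigma_N^{\otimes n}$, the replicas are the columns of $\sqrt N\,OR^{1/2}$. Here $O$ is a uniform orthonormal $n$-frame independent of $R$, and the off-diagonal entries of $R$ have density $c_N(\det R)^{(N-n-1)/2}$ \cite[Section 5.1]{Mu}. So the weighted law has density
\[
\pi(R)=c_N\zeta(R)(\det R)^{(N-n-1)/2}\,E\Big\{1_{\cal G}\,\Theta_{N,p}^{-n}\,E_O\prod_lU_p(\sqrt N\,OR^{1/2}e_l)\Big\}.
\]
Almost everywhere $|\nabla U_p|\le\eta^{-1}N^{-1/2}1_{\Sigma_p}\sum_\mu|\bxi^{(\mu)}|$. Differentiating and then integrating in $R$, we obtain
\[
\int|\nabla\pi|\le C\Big(N+\eta^{-1}E\sum_\mu|\bxi^{(\mu)}|\Big)\le CN^5 .
\]
Therefore the dilation and the convolution that make up $P_{s_0}$ change $\pi$ by at most $CN^5\sqrt{s_0}=C/N$ in $L^1$. So \eqref{sm} holds with $\phi$ in place of $P_{s_0}\phi$, uniformly in $\phi$. Since $\e$ is arbitrary, Theorem \ref{thm} is proved.

\section{Auxiliary results}

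\no{\it Proof of Proposition \ref{p:rs}}

\no We use the known facts $\fA(x)>x_+$, $0<\fA'<1$ and $\fA''>0$ \cite{Sa}. They imply $x\fA'<\fA$.

The function $D_0$ solves $\d_QD_0+D_0''/2=0$, so $\d_Qf+f''/2+ff'=0$. On $E_y$, the derivative in $Q$ acts as $\d_Q+\d_y^2/2$. Hence $\frac d{dQ}E_yf^2=E_y\{f'^2-2f^2f'\}$. Since $\psi=t^4E_yf^2$, $f=\fA/t$ and $f'=-\fA'/t^2$,
\[
\psi'=E\fA'^2-2E\{\fA^2(1-\fA')\}.
\]
Thus $r'(q)=\Lambda$ at any zero $q$.

The case $\a=0$ is trivial, so let $\a>0$. At a zero we have $\a E\fA^2=\rho$, and $X=X_q$ has mean $\bar X\ge0$ and variance $\rho$. Gaussian integration by parts gives
\[
\rho E\fA'^2\le\rho E(\fA\fA')'=E\{(X-\bar X)\fA\fA'\}\le E\{X\fA\fA'\}<E\fA^2=\rho/\a .
\]
So $\Lambda_0>0$, and $r'>0$ at every zero. As $r(0)<0$ and $r(1-)=1-\a/\a_c>0$, there is exactly one zero. The implicit function theorem shows that it is continuous and increasing in $\a$.

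Clearly $A_*,B_*>0$. For $C_*$, let $h=u\fA-\sqrt\rho\,\fA'$ and $b=\a E\{\fA^2\fA'\}=\rho-w$. Integration by parts gives
\[
Eh=0,\qquad E\{\fA^2h\}=2\sqrt\rho\,b/\a,\qquad Eh^2=E\fA^2+\rho E\fA'^2=\rho(2-\Lambda_0)/\a .
\]
By the Schwarz inequality, $\a\Var(\fA^2)\ge4b^2/(2-\Lambda_0)$. The inequality is strict, because as $u\to-\infty$ we have $h\to0$ while $\fA^2-E\fA^2\to-E\fA^2\neq0$. Finally,
\[
\frac{4b^2}{2-\Lambda_0}+\frac{4w^2}{\Lambda_0}\ge2(b+w)^2=2\rho^2 ,
\]
so $C_*>0$.

\medskip

\no{\it Proof of Proposition \ref{p:reg}}

\no (a) Since $k\ge0$, the cone
\[
{\cal C}=\{\bx\in{\bf R}^N:\ (\bxi^{(\mu)},\bx)\ge k|\bx|\ \text{ for all }\mu\le p\}
\]
is convex. Let $\bx$ be a standard Gaussian vector conditioned on ${\cal C}$. Then $\bx=\lambda\bJ$, where $\bJ$ has law $G$. The factor $\lambda$ is independent of $\bJ$ and is distributed as the norm of an unconditioned standard Gaussian vector divided by $\sqrt N$. In particular $(E\lambda)^2\ge1/2$.

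By the Brascamp--Lieb inequality \cite{BL}, a Gaussian measure with covariance $I$ conditioned on a convex set has covariance at most $I$. This applies to every exponential tilt of the law of $\bx$, so $E\exp({\bf v},\bx-E\bx)\le\exp(|{\bf v}|^2/2)$. Jensen's inequality in $\lambda$ gives (a).

(b) We have $\la|\dot\bJ|^2\ra=Nt^2$, so half of the mass of $G$ lies within distance $t\sqrt{2N}$ of $\bm$. That part of the sphere has $\sigma_N$-measure at most $(Ct)^{N-1}$. Hence $e^{-MN}/2\le(Ct)^{N-1}$.

(c) Let $\xi^*$ be the difference of two independent copies of $\xi$. Then $|\chi(x)|\le\exp\{-\frac12E(1-\cos x\xi^*)\}$. Restrict the expectation to an event $0<c_1\le|\xi^*|\le c_2$ of positive probability. By Jensen's inequality, it suffices to bound
\[
\Big\la\exp\Big\{-c\sum_{i\le N'}\big(1-\cos(b_i+hJ_i)\big)\Big\}\Big\ra,\qquad N'=\lfloor N/2\rfloor,
\]
for arbitrary $b_i$ and for $c_1|s|\le|h|\sqrt N\le c_2|s|$, $s\ne0$.

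Under $\sigma_N$, the first $N'$ coordinates have density proportional to $(1-|x|^2/N)_+^{(N-N'-2)/2}$. So under $G$ their density is at most $C^Ne^{MN}$ times that of independent centered Gaussians of variance $5/2$. For such a Gaussian $x$, uniformly in $b$ and $h\neq0$,
\[
{\rm Prob}\{1-\cos(b+hx)\le\delta^2\min(h^2,1)\}\le C\delta .
\]
The $G$-probability that this happens for at least half of the $N'$ coordinates is thus at most $C^Ne^{MN}2^{N'}(C\delta)^{N'/2}$. This is less than $e^{-N}$ for small $\delta=\delta(M)$. Outside that event, the sum in the exponent is at least $c\min(s^2,N)$.

\medskip

\no{\it Proof of Proposition \ref{p:exp}}

\no Put $s_i=N^{-1/2}(\tau_0m_{*i}+\sum_l\tau_l\dot J_i^{(l)})$. By \eqref{xi}, $\log Ee^{s\xi}=s^2/2+O(|s|^4)$ for small complex $s$. So the logarithm of the left side of \eqref{gen} is a quadratic form plus $O(\sum_i|s_i|^4)$. The form is computed from \eqref{dec}. It is \eqref{c2} if $\bm_*=\bm$, and the same without the terms $\tau_0\tau_l$ if $\bm_*=0$.

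For typical replicas this logarithm is bounded on the polydisc $|\tau_l|\le N^{1/4-\e}$. Cauchy's inequalities give the bounds on $c_\beta$. They also show that for $|\tau|\le CN^\e$ the remainder of the series after degree $d$ is
\begin{equation}\label{rem}
O\big(N^{(2\e-1/4)(d+1)}\big).
\end{equation}
For arbitrary replicas each $c_\beta$ is polynomially bounded, so atypical replicas are negligible in \eqref{exp}.

Let $\hat\pi(\tau)=E_{\bxi}\exp\{i\tau_0y+i\sum_l\tau_lW_l\}$. Proposition \ref{p:reg}(c), applied to the $l$-th replica with the others fixed, gives
\begin{equation}\label{cf}
\la|\hat\pi(\tau)|\ra\le e^{-c\min(\tau_l^2,N)}+e^{-N}\qquad(1\le l\le j).
\end{equation}

We first smooth the $v_l$. Let $h=N^{-K'}$. Esseen's inequality \cite[Chapter III]{Pe} bounds the probability of an interval of length $h$ by $Ch$ times the integral of the modulus of the characteristic function over $[-1/h,1/h]$. By \eqref{cf}, under $\la E_{\bxi}(\cdot)\ra$ the variable $y+W_l$ falls in any such interval with probability at most $Ch$. Restrict each $v_l$ to $[-N,N]$ and convolve it with a smooth bump of width $h$. Both terms in \eqref{exp} then change, on average over the replicas, by at most $C_dN^{(j+1)K_0+1}h$. We fix $K'$, independently of $d$, so that this is $O(N^{-K})$. The Fourier transforms of $\Psi$ and of the new $v_l$ have $L^1$ norms bounded by a power of $N$ that does not depend on $d$.

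By Fourier inversion, the difference in \eqref{exp} is the integral of $\hat\Psi(\omega_0)\prod_l\hat v_l(\omega_l)$ against
\[
\hat\pi(\tau)-\exp\Big\{-\frac{Q_*}2\tau_0^2-\frac{t^2}2\sum_{l\ge1}\tau_l^2\Big\}\sum_{|\beta|\le d}c_\beta(i\tau)^\beta,
\]
where $\tau_0=\omega_0+\dots+\omega_j$ and $\tau_l=\omega_l$ for $l\ge1$. There are three regions. Where $|\omega_0|>N^\e$, the contribution is smaller than any power of $1/N$, by the bounds on the derivatives of $\Psi$. Where $|\omega_l|>N^\e$ for some $l\ge1$, the same is true by \eqref{cf} and $t^2\ge c$. In the remaining region we use \eqref{rem} with $d$ large. This proves \eqref{exp}.

\medskip

\no{\it Proof of Lemma \ref{l:deloc}}

\no As in Proposition 4 of \cite{ST2}, we control one coordinate through the slope at zero of its log-concave marginal. Fix $i$, and mark vectors with the $i$-th coordinate deleted by a minus sign. Let $\gamma$ be the standard Gaussian measure on ${\bf R}^{N-1}$, and for ${\bf b}\in{\bf R}^p$ let
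\[
\Phi({\bf b})=\log\gamma\{\bx^-:\ (\bxi^{(\mu)-},\bx^-)+b_\mu\ge k|\bx^-|\ \text{ for all }\mu\}.
\]
This function is nondecreasing in each $b_\mu$. It is concave by Pr\'ekopa's theorem (marginals of log-concave functions are log-concave; see \cite{BL}). It does not depend on the column ${\bf c}=(\xi_i^{(\mu)})_{\mu\le p}$.

Let $G_\mu$ be the uniform measure on the solutions of the problem in dimension $N-1$ with the $\mu$-th constraint deleted. By \eqref{hyp}, it is $M$-regular w.o.p. Under $\gamma$, the norm of $\bx^-$ is independent of its direction and exceeds $\sqrt N/2$ with probability at least $1/2$. So Lemma \ref{l:tail} gives, w.o.p.\ for all $\mu$,
\[
\Phi(0)-\Phi(-\sqrt Ne_\mu)\le-\log\big(\tfrac12G_\mu(S_\mu\ge k+2)\big)\le N^{\e/4}.
\]
In particular $\Phi$ is finite near $0$. Its supergradient ${\bf g}$ of least norm at $0$ satisfies $0\le g_\mu\le N^{\e/4-1/2}$, so $|{\bf g}|\le CN^{\e/4}$. Since ${\bf c}$ is subgaussian and independent of ${\bf g}$, the number $h=({\bf g},{\bf c})$ satisfies $|h|\le N^{\e/2}$ w.o.p.

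Let $\bx$ be the Gaussian vector conditioned on ${\cal C}$, as in the proof of Proposition \ref{p:reg}. Its coordinate $x_i$ has density proportional to $\exp\{-s^2/2+\Phi_i(s)\}$, where $\Phi_i$ is concave. Moreover $\Phi_i(0)=\Phi(0)$ and, because $k\ge0$,
\[
\Phi_i(s)\le\Phi(s{\bf c})\le\Phi(0)+hs .
\]
Thus $\Phi_i(s)-hs$ is nondecreasing for $s<0$ and nonincreasing for $s>0$. On each half-line, the conditional law of $|x_i|$ is therefore stochastically dominated by the corresponding law for a Gaussian of mean $h$ and variance $1$. This gives $E|x_i|\le|h|+1$ for fixed patterns. Since $m_i=Ex_i/E\lambda$, the lemma follows.

\medskip

\no{\it Proof of Proposition \ref{p:alg}}

\no From $t^2D_0''=(k-y)D_0'$ we get $(k-y)f=t^2(f'+f^2)$. This identity and its derivative give
\[
fg=t^2(yf-Qf')+t^4f^2,\qquad ff''=f'^2-f^2f'-f^2/t^2,\qquad kE_yf=E_yf'+t^2E_yf^2,
\]
where the last formula uses $E_y\{yf\}=QE_yf'$. Integrating the first one by parts, we obtain for smooth $F$ of polynomial growth
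\begin{equation}\label{Ffg}
E_y\{Ffg\}=t^4E_y\{Ff^2\}+Qt^2E_y\{F'f\}.
\end{equation}
For $F=1$ this is $E_y\{fg\}=\psi(Q)$.

Now let $Q=q$. We use $f=\fA/t$, $f'=-\fA'/t^2$, $g'=1-\fA'$ and $t^{-2}=1+\rho$, together with
\[
\a E\fA^2=\rho,\qquad\a E\fA'^2=1-\Lambda_0,\qquad\a E\{\fA^2\fA'\}=\rho-w .
\]
Directly from \eqref{kappa},
\[
\kappa_0=1+\a t^2E_y\{f^2-f'^2\}=\Lambda_0/t^2,\qquad\kappa_2=w/t^2=(1+\rho)w .
\]
Formula \eqref{Ffg} with $F=f'$ and with $F=f^2$ gives
\begin{align*}
\kappa_1&=-(\rho-w)+\rho(1-\Lambda_0)-\rho w=w-\rho\Lambda_0-\rho w,\\
\kappa_3&=\a E\fA^4-2\rho(\rho-w)-\rho E\fA^2=\a\Var(\fA^2)-2\rho(\rho-w).
\end{align*}
Adding $\kappa_1$ and $\kappa_2$ completes the proof.

\end{document}
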